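\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\scalar}[1]{\left\langle#1\right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{A sharp Gaussian trace inequality on convex sets and the Neumann-to-Dirichlet question of Kolesnikov and Milman}
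\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolesnikov and Milman asked whether the Gaussian Neumann-to-Dirichlet operator of a convex domain satisfies a certain lower bound, from which Ehrhard's inequality would follow by the Reilly formula. We show that the answer is negative in every dimension $n\geq2$. Consequently, Ehrhard's inequality fails along optimal transport interpolations. In high dimension the bound fails by a constant factor, even for origin-symmetric bodies. On the other hand, it always holds up to a factor of $2$. This follows from a dimension-free trace inequality for vector fields on convex sets, whose constant is optimal for every value of the Gaussian measure. The extremal examples are convex bodies on which the Ornstein--Uhlenbeck operator simulates an arbitrary It\^o integral.
\end{abstract}

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\Real^n$, and set
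\[
L:=\Delta-\scalar{x,\nabla}~,\qquad \Gamma_2(u):=\norm{\nabla^2u}^2+\abs{\nabla u}^2~,
\]
where $\norm{\cdot}$ is the Hilbert--Schmidt norm. We write $\varphi$ and $\Phi$ for the one-dimensional Gaussian density and distribution function. For a convex body $K$, let $\nu$ be the outer unit normal, and let $\gamma_{\partial K}$ be surface measure weighted by the Gaussian density. The class of convex bodies with smooth boundary and positive-definite second fundamental form $\II$ is denoted by $\K^n$.

Given $K\in\K^n$ and a function $f$ on $\partial K$, consider the Neumann problem
\begin{equation}\label{eq:Neumann}
Lu\equiv\text{const}\ \text{ in }K~,\qquad u_\nu=f\ \text{ on }\partial K~,
\end{equation}
and the energy $\En_K(u):=\int_K\Gamma_2(u)\,d\gamma$ of its solution. Kolesnikov and Milman \cite[Theorem 3.1]{KM} showed that a lower bound
\begin{equation}\label{eq:NtD}
F(\gamma(K))\brac{\int_{\partial K}f\,d\gamma_{\partial K}}^2\leq\En_K(u)~,
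\end{equation}
valid for all $K$ and $f$, yields a Poincar\'e-type inequality on $\partial K$ and a Brunn--Minkowski-type inequality for $\gamma$. One obtains exactly Ehrhard's inequality if $F$ equals
\[
F_E(v):=\frac1v+\frac{\Phi^{-1}(v)}{\varphi(\Phi^{-1}(v))}~.
\]
They asked \cite[Question 3.4]{KM} whether (\ref{eq:NtD}) holds with $F=F_E$. For $n=1$ this is a restatement of their Poincar\'e-type inequality, and so it is true.

\begin{rem}\label{rem:two}
In \cite{KM} the right-hand side of (\ref{eq:NtD}) is written as the boundary integral $\int_{\partial K}(\scalar{\nabla_{\partial K}f,\nabla_{\partial K}u}+u_{\nu\nu}f)\,d\gamma_{\partial K}$, which is identified there with $\En_K(u)$. Now $\Gamma_2(u)=\frac12L\abs{\nabla u}^2$ when $Lu$ is constant, so $\En_K(u)=\int_{\partial K}\nabla^2u(\nu,\nabla u)\,d\gamma_{\partial K}$. Differentiating $f=\scalar{\nabla u,\nu}$ along $\partial K$, one finds that the boundary integral actually equals
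\[
\En_K^+(u):=\En_K(u)+\int_{\partial K}\II(\nabla_{\partial K}u,\nabla_{\partial K}u)\,d\gamma_{\partial K}\ \geq\ \En_K(u)~.
\]
We prove our lower bounds for $\En$ and our counterexamples for $\En^+$. All results therefore apply to both readings of the question.
\end{rem}

Our first result is that the answer is negative as soon as $n\geq2$.

\begin{thm}\label{thm:no}
Let $n\geq2$ and $v\in(0,1)$. There exist $K\in\K^n$, with $\gamma(K)$ arbitrarily close to $v$, and $u\in C^\infty(K)$ with $Lu\equiv1$, such that
\[
\En_K^+(u)<F_E(\gamma(K))\brac{\int_{\partial K}u_\nu\,d\gamma_{\partial K}}^2~.
\]
\end{thm}

The following sharp inequality holds instead. It involves no differential equation and no dimension.

\begin{thm}[Sharp Gaussian trace inequality]\label{thm:trace}
For every convex body $K\subset\Real^n$ and every $C^1$ vector field $X$ on $K$,
\begin{equation}\label{eq:trace}
\brac{\int_{\partial K}\scalar{X,\nu}d\gamma_{\partial K}}^2\leq2\gamma(K)\log\frac1{\gamma(K)}\int_K\brac{\norm{\nabla X}^2+\abs X^2}d\gamma~.
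\end{equation}
The constant is optimal for every value of the measure: given $v\in(0,1)$, there are origin-symmetric $K_i\in\K^{n_i}$ with $\gamma(K_i)\to v$, and gradient fields $X_i$, for which the ratio of the two sides tends to $1$.
\end{thm}

\begin{cor}\label{cor:half}
In every dimension, (\ref{eq:NtD}) holds with
\[
F_-(v):=\frac1{2v\log(1/v)}>\frac12F_E(v)~.
\]
\end{cor}
\begin{proof}
Apply (\ref{eq:trace}) to $X=\nabla u$. To compare the two functions, put $v=\Phi(a)$ and $m=\varphi(a)/\Phi(a)$, so that $vF_E(v)=(m+a)/m$. Since $m'=-m(m+a)$,
\[
\frac d{da}\brac{\frac m{m+a}+\log\Phi(a)}=-\frac{m\,(1-m(m+a))}{(m+a)^2}<0~,
\]
because $1-m(m+a)$ is the variance of a Gaussian conditioned on $(-\infty,a]$. The differentiated expression tends to $0$ as $a\to\infty$, so it is positive. This says that $vF_E(v)<1/\log(1/v)$.
\end{proof}

The counterexamples in Theorem \ref{thm:no} are small perturbations of a half-space. In high dimension the failure is by a definite factor, so the loss of a constant in Corollary \ref{cor:half} is unavoidable. Define
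\begin{equation}\label{eq:W}
W(v):=\frac{2\varphi(\xi)}\xi-v~,\qquad\text{where }\xi>0\text{ is given by }2\Phi(-\xi)=v~.
\end{equation}

\begin{thm}\label{thm:gap}
For every $v\in(0,1)$ there are origin-symmetric $K_i\in\K^{n_i}$ and even $u_i\in C^\infty(K_i)$ with $Lu_i\equiv1$, such that
\[
\gamma(K_i)\to v\qquad\text{and}\qquad\limsup_{i\to\infty}\En^+_{K_i}(u_i)\leq W(v)~.
\]
In particular, every continuous $F$ for which (\ref{eq:NtD}) holds in all dimensions satisfies $F(v)\leq F_+(v):=W(v)/v^2$.
\end{thm}

The three functions compare as follows:
\[
\begin{array}{c|ccc}
 & F_- & F_+ & F_E\\ \hline
\lim_{v\to0}\ 2v\log(1/v)\,F(v) & 1 & 1 & 1\\
F(1/2) & 1.44\ldots & 1.76\ldots & 2\\
\lim_{v\to1}\ (1-v)F(v) & 1/2 & 2/\pi & 1
\end{array}
\]
Thus the bound proposed in \cite{KM} is asymptotically correct for small sets, uniformly in the dimension, and is off by a factor between $\pi/2$ and $2$ for large ones. We have not determined the best $F$ in (\ref{eq:NtD}) exactly; see Section \ref{sec:5}.

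\subsection{Ehrhard's inequality and optimal transport}

Ehrhard's inequality \cite{Ehrhard} states that $\lambda\mapsto\Phi^{-1}(\gamma((1-\lambda)K+\lambda K'))$ is concave for convex $K,K'$. Borell \cite{Borell} proved the corresponding inequality for Borel sets, and further proofs appear in \cite{Ivanisvili,NeemanPaouris,vanHandel}.

For the Brunn--Minkowski and Pr\'ekopa--Leindler inequalities, McCann \cite{McCann} showed that only a small part of the Minkowski combination is needed. Let $T$ be the Brenier map between the normalized restrictions of the measure to $K$ and $K'$, and let $T_\lambda=(1-\lambda)Id+\lambda T$. Then the inequality already holds for $T_\lambda(K)\subset(1-\lambda)K+\lambda K'$. Condition (\ref{eq:NtD}) with $F=F_E$ is the infinitesimal form of the analogous strengthening of Ehrhard's inequality. Theorem \ref{thm:no} shows that this strengthening is false.

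\begin{cor}\label{cor:OT}
For every $n\geq2$ there are convex bodies $K,K'\subset\Real^n$ for which the Brenier map $T$ from $\gamma|_K/\gamma(K)$ to $\gamma|_{K'}/\gamma(K')$ satisfies
\[
\Phi^{-1}(\gamma(T_\lambda(K)))<(1-\lambda)\Phi^{-1}(\gamma(K))+\lambda\Phi^{-1}(\gamma(K'))\qquad\forall\lambda\in(0,1)~.
\]
\end{cor}

\subsection{Stochastic integrals}

Theorem \ref{thm:gap} and the optimality in Theorem \ref{thm:trace} come from a single construction. Let $B$ be a Brownian motion, $A=\set{B_1\leq a}$, and $b$ any square-integrable adapted process. We build convex bodies $K$ and functions $u$ for which
\[
K~,\quad Lu~,\quad\Gamma_2(u)\qquad\text{behave like}\qquad A~,\quad\int_0^1b_t\,dB_t~,\quad\int_0^1b_t^2\,dt~.
\]
The role of time is played by frequency: later increments of $B$ are represented by convex functions of much higher Hermite degree. The equation $Lu\equiv1$ then becomes a problem of steering a martingale to a prescribed value. This explains the form of (\ref{eq:W}). If $\tau$ is the first time $B$ reaches level $1$ and $\P(\tau\leq t)=v$, then $W(v)=\E[\tau;\tau\leq t]$.

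\subsection{Comparison with Previous Results}

Lower bounds of the form (\ref{eq:NtD}) are the main tool in the study of the Gardner--Zvavitch problem. Kolesnikov and Livshyts \cite{KL} obtained $F(v)=\frac1{2nv}$ for bodies containing the origin; see Yang \cite{Yang} for recent progress on this class. Eskenazis and Moschidis \cite{EM} obtained $F(v)=\frac1{nv}$ for symmetric bodies and even data, and Aishwarya and Rotem \cite{AR} developed the subject in terms of entropy. Livshyts \cite{Livshyts} refined the symmetric bound by means of the Gaussian torsional rigidity. The bounds $\frac1{2nv}$ and $\frac1{nv}$ degenerate as $n\to\infty$. We are not aware of a published dimension-free bound for general convex bodies, or of an earlier answer to the question of \cite{KM}.

Several of our ingredients are borrowed. The proof of (\ref{eq:trace}) adapts the computation by which Klartag and Putterman \cite{KP} proved spectral monotonicity under Gaussian convolution. The process showing its optimality is F\"ollmer's drift \cite{Follmer,Lehec}. The separation of frequencies in Section \ref{sec:4} is similar in spirit to the degeneration of Brenier maps to Knothe maps under anisotropic costs \cite{CGS}.

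\section{Proof of Theorem \ref{thm:no}}\label{sec:2}

If $Lu\equiv1$ then $\int_{\partial K}u_\nu\,d\gamma_{\partial K}=\gamma(K)$. Setting $E(v):=v^2F_E(v)$, we must therefore find $K$ and $u$ with
\begin{equation}\label{eq:goal}
\En_K^+(u)<E(\gamma(K))~.
\end{equation}
Fix $a=\Phi^{-1}(v)$. We first work on an unbounded domain in the plane, with coordinates $(s,y)$.

\medskip\noindent\textbf{Special solutions.} For $k\geq1$ let
\[
w_k(s):=\int_0^\infty r^{k-1}e^{sr-r^2/2}dr~.
\]
These functions are positive and increasing, $w_k'=w_{k+1}$, and $w_k''-sw_k'=kw_k$. In particular, they and all their derivatives are bounded on every left half-line. The function $h:=w_1=\Phi/\varphi$ satisfies $h'-sh=1$. Let $u_0=u_0(s)$ be a primitive of $h$. Then $Lu_0=1$ and $\Gamma_2(u_0)=e(s):=h'(s)^2+h(s)^2$. Since $(\varphi hh')'=e\varphi$, we have
\begin{equation}\label{eq:half}
\int_{-\infty}^te\varphi\,ds=E(\Phi(t))\qquad\forall t\in\Real~.
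\end{equation}
In other words, half-planes give equality in (\ref{eq:goal}).

Let $H_k$ be the orthonormal Hermite polynomials. Every finite sum $w=\sum_{k\geq1}c_kw_k(s)H_k(y)$ satisfies $Lw=0$. Integrating $\Gamma_2(w)=\frac12L\abs{\nabla w}^2$, we get
\begin{equation}\label{eq:alpha}
\int_{\set{s\leq a}}\Gamma_2(w)\,d\gamma=\varphi(a)\sum_k\alpha_kc_k^2~,\qquad\alpha_k:=\big(w_k'(w_k''+kw_k)\big)(a)~.
\end{equation}
The polarized form is $\Gamma_2(u_0,w)=\sum_kc_k(h'w_k''+hw_k')H_k$, and we put $\beta_k:=(h'w_k''+hw_k')(a)$. With $\rho_k:=w_k''(a)/w_k'(a)$,
\begin{equation}\label{eq:ratio}
\frac{\beta_k^2}{\alpha_k}=\frac{(h'(a)\rho_k+h(a))^2}{2\rho_k-a}\longrightarrow\infty\qquad\text{as }k\to\infty~.
\end{equation}
Indeed, $\rho_k$ is the mean of the probability density proportional to $r^ke^{ar-r^2/2}$ on $\Real_+$, and so $\rho_k\to\infty$.

\medskip\noindent\textbf{Second variation.} Let $\psi=\sum_{k\geq1}\psi_kH_k$ be a smooth concave function of Gaussian mean zero, bounded above, with $\psi'$ and $\psi''$ bounded. For small $\eps>0$ consider
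\[
K_\eps:=\set{s\leq a+\eps\psi(y)}~,\qquad u:=u_0+\eps w~.
\]
Then $K_\eps$ is convex and $Lu\equiv1$. We expand the three terms of $\En_{K_\eps}(u)$; all remainders are controlled because the integrands grow polynomially on $K_\eps$.

By (\ref{eq:half}) and Taylor's formula,
\begin{align*}
\gamma(K_\eps)&=v+\tfrac12\eps^2\varphi'(a)\textstyle\sum_k\psi_k^2+O(\eps^3)~,\\
\En_{K_\eps}(u_0)&=E(v)+\tfrac12\eps^2(e\varphi)'(a)\textstyle\sum_k\psi_k^2+O(\eps^3)~,
\end{align*}
and $E'(v)=e(a)$. The integral of $\Gamma_2(u_0,w)$ over $\set{s\leq a}$ vanishes, since each $H_k$ has mean zero. Hence
\[
2\eps\int_{K_\eps}\Gamma_2(u_0,w)\,d\gamma=2\eps^2\varphi(a)\sum_k\beta_kc_k\psi_k+O(\eps^3)~.
\]
The term $\eps^2\En_{K_\eps}(w)$ is given, up to $O(\eps^3)$, by (\ref{eq:alpha}). Finally, the curvature of $\partial K_\eps$ and the tangential derivative of $u$ are both $O(\eps)$, with polynomial growth in $y$. Thus $\En^+_{K_\eps}(u)-\En_{K_\eps}(u)=O(\eps^3)$.

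Choose $c_k=-\beta_k\psi_k/\alpha_k$ for $k\leq\ell$, and $c_k=0$ otherwise. Collecting terms,
\begin{equation}\label{eq:second}
\En^+_{K_\eps}(u)-E(\gamma(K_\eps))=\eps^2\varphi(a)\brac{\frac{e'(a)}2\sum_{k\geq1}\psi_k^2-\sum_{k\leq\ell}\frac{\beta_k^2}{\alpha_k}\psi_k^2}+O(\eps^3)~.
\end{equation}

\medskip\noindent\textbf{A concave function of high frequency.} Note that $e'(a)>0$. By (\ref{eq:ratio}) there is $k_0$ such that $\beta_k^2/\alpha_k\geq e'(a)$ for all $k\geq k_0$. The bracket in (\ref{eq:second}) is thus negative for large $\ell$, provided that
\begin{equation}\label{eq:high}
\sum_{k\geq k_0}\psi_k^2>\frac12\sum_{k\geq1}\psi_k^2~.
\end{equation}
Take a smooth convex $\chi\not\equiv0$ which vanishes on $(-\infty,0]$ and has $\chi''$ compactly supported. Let $\chi_b:=\chi(\cdot-b)$ and $\psi:=\int\chi_b\,d\gamma-\chi_b$. For each fixed $k\geq0$, by Cauchy--Schwarz,
\[
\abs{\int\chi_bH_k\,d\gamma}\leq\norm{\chi_b}_{L^2(\gamma)}\norm{H_k1_{[b,\infty)}}_{L^2(\gamma)}=o\brac{\norm{\chi_b}_{L^2(\gamma)}}\quad\text{as }b\to\infty~.
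\]
So (\ref{eq:high}) holds for large $b$, and (\ref{eq:goal}) holds for $K_\eps$ whenever $\eps$ is small enough.

\medskip\noindent\textbf{Passing to a body.} Fix such an $\eps$, and regard $u$ as a function of $(x_1,x_2)$ on $\Real^n$. For small $\eta>0$,
\[
K_{\eps,\eta}:=\set{x\in\Real^n\;;\;x_1-a-\eps\psi(x_2)+\eta\abs x^2\leq0}
\]
belongs to $\K^n$. As $\eta\downarrow0$ these bodies increase to $K_\eps\times\Real^{n-2}$, up to a null set, so their measures and the energies $\En(u)$ converge.

The boundary terms in $\En^+$ converge as well. The boundaries converge locally in $C^2$, and $\abs{\nabla u}$ grows polynomially on $K_\eps\times\Real^{n-2}$. Moreover, every smooth convex body $C$ satisfies $\int_{\partial C\cap\set{\abs x\leq R}}\mathrm{tr}\,\II\leq c_nR^{n-2}$, since curvature measures are locally determined and intrinsic volumes are monotone \cite{Schneider}. The Gaussian weight therefore makes the tails uniformly small. Hence (\ref{eq:goal}) holds for $K_{\eps,\eta}$ with $\eta$ small, and $\gamma(K_{\eps,\eta})$ is as close to $v$ as we wish. \qed

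\begin{proof}[Proof of Corollary \ref{cor:OT}]
Take $K$ and $u$ from Theorem \ref{thm:no}, and let $v=\gamma(K)$. The Gaussian Jacobian of $Id+\nabla q$ is
\[
J(q):=\det(Id+\nabla^2q)\exp\brac{-\scalar{x,\nabla q}-\abs{\nabla q}^2/2}~.
\]
The map $q\mapsto(\log J(q),q|_{\partial K})$ is smooth near $0\in C^{3,1/2}(K)$. Its differential at $0$ is $q\mapsto(Lq,q|_{\partial K})$, an isomorphism onto $C^{1,1/2}(K)\times C^{3,1/2}(\partial K)$ by Schauder theory. So for small $\eps>0$ there is $q=\eps u+O(\eps^2)$ in $C^{3,1/2}(K)$ with $J(q)\equiv e^\eps$.

The map $T=Id+\nabla q$ is $C^2$-close to the identity, so $K':=T(K)$ is convex. It is the gradient of a convex function and has constant Gaussian Jacobian, so it is the required Brenier map. Each $T_\lambda$ is injective on $K$, hence $V(\lambda):=\gamma(T_\lambda(K))=\int_KJ(\lambda q)\,d\gamma$. Uniformly in $\lambda\in[0,1]$,
\[
V=v+O(\eps)~,\quad V'=\eps v+O(\eps^2)~,\quad V''=\eps^2(v-\En_K(u))+O(\eps^3)~.
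\]
Since $(\Phi^{-1})''/(\Phi^{-1})'=F_E(v)-1/v$ at $v$, it follows that
\[
(\Phi^{-1}\circ V)''=\eps^2\,(\Phi^{-1})'(v)\brac{E(v)-\En_K(u)}+O(\eps^3)>0
\]
for small $\eps$. Thus $\Phi^{-1}\circ V$ is strictly convex on $[0,1]$.
\end{proof}

\section{Trace Inequality}\label{sec:3}

In this section we prove (\ref{eq:trace}); its optimality is shown in Section \ref{sec:4}. Write $\delta X:=\mathrm{div}X-\scalar{x,X}$, so that $\int_K\delta X\,d\gamma=\int_{\partial K}\scalar{X,\nu}d\gamma_{\partial K}$. For a probability measure $\mu=U\gamma$, let $\Ent(\mu):=\int U\log U\,d\gamma$.

\begin{prop}\label{prop:ent}
Let $\mu=e^{-\psi}\gamma$ be a probability measure, where $\psi$ is smooth and convex, with bounded derivatives of every positive order. Then for every smooth compactly supported vector field $X$,
\[
\brac{\int\delta X\,d\mu}^2\leq2\,\Ent(\mu)\int\brac{\norm{\nabla X}^2+\abs X^2}d\mu~.
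\]
\end{prop}

\begin{proof}
Let $P_t$ be the Ornstein--Uhlenbeck semigroup and $U=e^{-\psi}$. Set
\[
U_t:=P_tU~,\quad\mu_t:=U_t\gamma~,\quad V_t:=\nabla\log U_t~,\quad X_t:=e^{-t}\frac{P_t(UX)}{U_t}~.
\]
We use two standard facts \cite{BGL}. By Pr\'ekopa's theorem $U_t$ is log-concave, that is, $\nabla V_t\leq0$. By de Bruijn's identity, $\Ent(\mu)=\int_0^\infty\int\abs{V_t}^2d\mu_t\,dt$.

Note that $V_t=-e^{-t}P_t(U\nabla\psi)/U_t$. Differentiating Mehler's formula shows that $X_t$, $V_t$ and each of their spatial derivatives are $O(e^{-t})$, uniformly in $x$, while $U_t$ grows at most exponentially. This justifies the differentiations and integrations by parts below.

Let $\Lambda:=L+\scalar{V_t,\nabla}$, which is symmetric with respect to $\mu_t$. Both $U_tX_t$ and $U_tV_t$ solve $\partial_tG=LG-G$. Hence every coordinate $f$ of $X_t$ or of $V_t$ solves
\begin{equation}\label{eq:evol}
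\partial_tf=\Lambda f+\scalar{V_t,\nabla f}-f~.
\end{equation}
Also, $\frac d{dt}\int g\,d\mu_t=\int(\partial_tg-\scalar{V_t,\nabla g})\,d\mu_t$ for a time-dependent function $g$. For two solutions $f,g$ of (\ref{eq:evol}) we obtain
\begin{align}
\frac d{dt}\int fg\,d\mu_t&=-2\int\brac{fg+\scalar{\nabla f,\nabla g}}d\mu_t=-2\int(f-\Lambda f)\,g\,d\mu_t~,\label{eq:d1}\\
\frac d{dt}\int\abs{\nabla f}^2d\mu_t&=-2\int\brac{(\Lambda f)^2+\abs{\nabla f}^2-\scalar{\nabla V_t\,\nabla f,\nabla f}}d\mu_t~.\label{eq:d2}
\end{align}
In (\ref{eq:d2}) we used that $2\scalar{\nabla f,\nabla\scalar{V_t,\nabla f}}=2\scalar{\nabla V_t\,\nabla f,\nabla f}+\langle V_t,\nabla\abs{\nabla f}^2\rangle$. Adding (\ref{eq:d1}) with $g=f$ to (\ref{eq:d2}), and using $\nabla V_t\leq0$,
\begin{equation}\label{eq:d3}
\frac d{dt}\int\brac{f^2+\abs{\nabla f}^2}d\mu_t\leq-2\int\brac{f^2+2\abs{\nabla f}^2+(\Lambda f)^2}d\mu_t=-2\int(f-\Lambda f)^2d\mu_t~.
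\end{equation}

Put $R_t:=X_t-\Lambda X_t$. Sum (\ref{eq:d1}) and (\ref{eq:d3}) over the coordinates and integrate over $t\in(0,\infty)$. This gives
\begin{align*}
-\int\delta X\,d\mu=\int\scalar{X,V_0}d\mu&=2\int_0^\infty\!\!\int\scalar{R_t,V_t}d\mu_t\,dt~,\\
\int\brac{\norm{\nabla X}^2+\abs X^2}d\mu&\geq2\int_0^\infty\!\!\int\abs{R_t}^2d\mu_t\,dt~.
\end{align*}
The assertion follows from Cauchy--Schwarz and de Bruijn's identity.
\end{proof}

\begin{proof}[Proof of (\ref{eq:trace})]
By approximation in $C^1(K)$, we may assume that $X$ is smooth and compactly supported on $\Real^n$. Let $\psi_j$ be $j$ times the convolution of the distance function $d(\cdot,K)$ with a mollifier supported in the ball of radius $1/j$. Then $\psi_j\geq0$ is smooth and convex, with bounded derivatives of positive order, and $e^{-\psi_j}\to1_K$ almost everywhere. Apply Proposition \ref{prop:ent} to the normalization of $e^{-\psi_j}\gamma$. By dominated convergence the entropies tend to $\log(1/\gamma(K))$, and (\ref{eq:trace}) follows in the limit.
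\end{proof}

\section{Convex Bodies and Stochastic Integrals}\label{sec:4}

Fix $v=\Phi(a)\in(0,1)$. Let $(B_t)_{t\in[0,1]}$ be a standard Brownian motion with its natural filtration, and let $A:=\set{B_1\leq a}$.

\begin{prop}\label{prop:sim}
Let $b$ be progressively measurable with $\E\int_0^1b_t^2dt<\infty$, and let $M:=\int_0^1b_t\,dB_t$. There are origin-symmetric $K_i\in\K^{n_i}$ and smooth even functions $u_i$ such that $\gamma(K_i)\to v$,
\[
\int_{K_i}Lu_i\,d\gamma\to\E[M;A]~,\qquad\int_{K_i}(Lu_i)^2d\gamma\to\E[M^2;A]~,
\]
and both $\En_{K_i}(u_i)$ and $\En^+_{K_i}(u_i)$ tend to $\E[\int_0^1b_t^2dt\,;A]$.
\end{prop}

\begin{proof}
\textbf{Discretization.} By It\^o's isometry, the three expectations are continuous in $b\in L^2(dt\otimes\P)$. By density and a diagonal argument we may assume that
\[
b_t=\sqrt m\;b_j(z_1,\ldots,z_{j-1})\qquad\text{for }t\in\big(\tfrac{j-1}m,\tfrac jm\big]~,\quad j=1,\ldots,m~.
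\]
Here $z_j:=\sqrt m\,(B_{j/m}-B_{(j-1)/m})$, and each $b_j$ is smooth and bounded together with its derivatives. Thus $z$ is a standard Gaussian vector, and
\[
M=M(z)=\sum_jb_jz_j~,\qquad\int_0^1b_t^2dt=\sum_jb_j^2~,\qquad A=\Big\{m^{-1/2}\sum_jz_j\leq a\Big\}~.
\]

\medskip\noindent\textbf{Convex polynomials of high frequency.} We claim that for every $\eps>0$ there are even polynomials $g,\theta$ on $\Real$, both of Gaussian mean zero, with
\begin{equation}\label{eq:g}
g''>0~,\qquad\int g^2d\gamma=1~,\qquad L\theta=g~,\qquad\int(\theta^2+\theta'^2)\,d\gamma\leq\eps^2~.
\end{equation}
Let $p=x^{2k}+x^2$, and let $g$ be obtained from $p$ by centering and normalizing. As $k\to\infty$, the proportion of the $L^2(\gamma)$ norm of $p$ carried by any bounded interval tends to $0$. Hence $g\to0$ weakly in $L^2(\gamma)$. Write $g=\sum_{l\geq1}\hat g_lH_l$ and $\theta=-\sum_l\hat g_lH_l/l$. The last integral in (\ref{eq:g}) equals $\sum_l\hat g_l^2(1+l)/l^2$, which tends to $0$. This proves the claim. We also note that
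\begin{equation}\label{eq:one}
\int(\theta'^2+\theta''^2)\,d\gamma=\int(L\theta)^2d\gamma=1~.
\end{equation}

\medskip\noindent\textbf{Construction.} Split the coordinates of $\Real^{mN}$ into $m$ blocks $(x_{j1},\ldots,x_{jN})$. Given pairs $(g_j,\theta_j)$ as in (\ref{eq:g}), with parameters $\eps_j$, define
\[
Z_j:=\frac1{\sqrt N}\sum_{l=1}^Ng_j(x_{jl})~,\qquad\Theta_j:=\frac1{\sqrt N}\sum_{l=1}^N\theta_j(x_{jl})~,\qquad G_j:=b_j(Z_1,\ldots,Z_{j-1})~,
\]
and
\[
u:=\sum_{j=1}^mG_j\Theta_j~,\qquad S:=\frac1{\sqrt m}\sum_{j=1}^mZ_j~,\qquad K(s):=\set{S\leq s}~.
\]
Both $u$ and $S$ are even. The function $S$ is strongly convex and $\min S\to-\infty$ as $N\to\infty$. So for large $N$ and all $s\geq a$, $K(s)$ is an origin-symmetric member of $\K^{mN}$.

Each of $Z_j$, $\Theta_j$, $LZ_j$ is a normalized sum of independent centered variables. Each of $\abs{\nabla Z_j}^2$, $\norm{\nabla^2Z_j}^2$, $\abs{\nabla\Theta_j}^2$ is an average of independent variables. All of them therefore have moments of every order bounded in $N$. By the chain rule,
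\[
C_j:=\sup_N\brac{\norm{LG_j}_{L^2}+\norm{\nabla G_j}_{L^2}+\norm{\nabla^2G_j}_{L^2}}<\infty~.
\]
Crucially, $C_j$ depends only on $b_j$ and $g_1,\ldots,g_{j-1}$. Given $\eta>0$, we may thus choose the pairs one after another so that $C_j\eps_j\leq\eta/m$.

The functions $G_j$ and $\Theta_j$ depend on disjoint sets of coordinates, so
\begin{align*}
L(G_j\Theta_j)&=G_jZ_j+\Theta_jLG_j~,\\
\nabla(G_j\Theta_j)&=G_j\nabla\Theta_j+\Theta_j\nabla G_j~,\\
\nabla^2(G_j\Theta_j)&=G_j\nabla^2\Theta_j+\nabla G_j\otimes\nabla\Theta_j+\nabla\Theta_j\otimes\nabla G_j+\Theta_j\nabla^2G_j~.
\end{align*}
Since $\norm{\Theta_j}_{L^2},\norm{\nabla\Theta_j}_{L^2}\leq\eps_j$, independence shows that all terms except the first in each line are small. The terms $G_j\nabla\Theta_j$, and likewise $G_j\nabla^2\Theta_j$, are supported in different blocks. Hence, for all $N$,
\begin{equation}\label{eq:approx}
\norm{Lu-M(Z)}_{L^2}\leq\eta~,\qquad\Big\Vert\sqrt{\Gamma_2(u)}-\Big(\sum_jG_j^2D_j\Big)^{1/2}\Big\Vert_{L^2}\leq3\eta~,
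\end{equation}
where $D_j:=\frac1N\sum_l(\theta_j'^2+\theta_j''^2)(x_{jl})$.

\medskip\noindent\textbf{The boundary term.} On $\partial K(s)$, $\II$ is the restriction of $\nabla^2S/\abs{\nabla S}$. By the co-area formula,
\[
\int_a^\infty\brac{\En^+_{K(s)}(u)-\En_{K(s)}(u)}ds\leq\int\norm{\nabla^2S}_{op}\abs{\nabla u}^2d\gamma~.
\]
We have $\norm{\nabla^2S}_{op}\leq N^{-1/2}\big(\sum_{j,l}g_j''(x_{jl})^4\big)^{1/4}$, which is $O(N^{-1/4})$ in $L^2$. The function $\abs{\nabla u}^2$ is bounded in $L^2$ as $N\to\infty$. So the right-hand side is $O(N^{-1/4})$, and there is $s_N\in[a,a+N^{-1/8}]$ with
\[
\En^+_{K(s_N)}(u)-\En_{K(s_N)}(u)=O(N^{-1/8})~.
\]

\medskip\noindent\textbf{The limit.} Let $N\to\infty$ with the polynomials fixed. By the central limit theorem, $Z$ converges in law to $z$, and $M(Z)^2$ is uniformly integrable. By (\ref{eq:one}) and the law of large numbers, $D_j\to1$ in $L^1$. Therefore $\gamma(K(s_N))\to v$, and the integrals of $M(Z)$, $M(Z)^2$ and $\sum_jG_j^2D_j$ over $K(s_N)$ converge to the three asserted limits. By (\ref{eq:approx}), the corresponding integrals for $u$ differ from these by $O(\eta)$, with a constant depending only on $b$. Letting $\eta\to0$ concludes the proof.
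\end{proof}

It remains to choose $b$. Let
\[
U_t:=\P(A\mid\mathcal F_t)=\Phi\brac{\frac{a-B_t}{\sqrt{1-t}}}~,\qquad dU_t=\sigma_t\,dB_t~.
\]
This continuous martingale starts at $v$, stays in $(0,1)$ for $t<1$, and ends at $1_A$.

\begin{proof}[Proof of optimality in Theorem \ref{thm:trace}]
For $\kappa\in(0,v)$, let $\tau$ be the minimum of $1$ and the first time $U_t=\kappa$. Take $b_t=1_{\set{t\leq\tau}}\sigma_t/U_t$, which is square-integrable. By It\^o's isometry, and It\^o's formula applied to $U\log U$,
\[
\E[M;A]=\E\Big[\int_0^1b_t^2dt\,;A\Big]=\E\int_0^\tau\frac{\sigma_t^2}{U_t}dt=2\E[U_\tau\log U_\tau]+2v\log\frac1v~.
\]
Since $U_\tau\in\set{\kappa,1}$, this tends to $2v\log(1/v)$ as $\kappa\to0$. Apply Proposition \ref{prop:sim} with $X_i=\nabla u_i$ and let $\kappa\to0$. Both sides of (\ref{eq:trace}) then tend to $(2v\log(1/v))^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
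We first construct $b$ with
\begin{equation}\label{eq:steer}
M=1\ \text{ on }A~,\qquad\E\Big[\int_0^1b_t^2dt\,;A\Big]\leq W(v)~.
\end{equation}
For $t<1$ define $\xi_t>0$ by $U_t=2\Phi(-\xi_t)$, so that $\xi_0$ is the number $\xi$ in (\ref{eq:W}). Writing $[\cdot]$ for quadratic variation, It\^o's formula gives
\[
d\xi_t=-\frac{dU_t}{2\varphi(\xi_t)}+\frac{\xi_t}2\,d[\xi]_t~.
\]
Put $r_t:=\xi_0^{-2}e^{-[\xi]_t}$ and $Y_t:=\xi_t\sqrt{r_t}$. Then $Y_0=1$ and
\[
dY_t=-\frac{\sqrt{r_t}}{2\varphi(\xi_t)}\,dU_t~,\qquad[Y]_t=\xi_0^{-2}-r_t\leq\xi_0^{-2}~.
\]
So $Y_t=1-\int_0^tb_s\,dB_s$ for a square-integrable $b$. On $A$ we have $U_t\to1$, hence $\xi_t\to0$ and $Y_1=0$. This gives $M=1$ on $A$.

The function $k(x):=2x\varphi(x)-2(1+x^2)\Phi(-x)$ satisfies $k''+xk'=2k$, so $r_tk(\xi_t)$ is a local martingale. Hence so is
\[
U_t[Y]_t+W(U_t)Y_t^2=\xi_0^{-2}U_t+r_tk(\xi_t)~.
\]
Since $W>0$, this process is non-negative, and thus a supermartingale. It starts at $W(v)$, so $\E[[Y]_t;A]=\E[U_t[Y]_t]\leq W(v)$. Letting $t\to1$ gives (\ref{eq:steer}).

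Proposition \ref{prop:sim} now provides $K_i$ and $u_i$ with $\int_{K_i}(Lu_i-1)^2d\gamma\to0$ and $\lim\En^+_{K_i}(u_i)\leq W(v)$. We correct $u_i$ to an exact solution. Let $\lambda_i$ be the $\gamma$-average of $Lu_i$ over $K_i$, so that $\lambda_i\to1$. Let $w_i$ be a smooth even solution of
\[
Lw_i=\lambda_i-Lu_i\ \text{ in }K_i~,\qquad(w_i)_\nu=0\ \text{ on }\partial K_i~.
\]
For a function $w$ with $w_\nu=0$, the weighted Reilly formula \cite{KM,KMReilly} reads $\En_K^+(w)=\int_K(Lw)^2d\gamma$. Hence $\En^+_{K_i}(w_i)\to0$. Since $\sqrt{\En_K^+}$ is a seminorm, the functions $(u_i+w_i)/\lambda_i$ have all the required properties.
\end{proof}

\section{Concluding Remarks}\label{sec:5}

\subsection{Displacement Convexity of the Square Root of Entropy}

Let $\mu\neq\gamma$ be as in Proposition \ref{prop:ent}, so that $\mu$ is a $CD(1,\infty)$ measure, and let $u$ be smooth and compactly supported. The function $H(t):=\Ent((Id+t\nabla u)_*\mu)$ satisfies $H'(0)=-\int Lu\,d\mu$ and $H''(0)=\int\Gamma_2(u)\,d\mu$. Proposition \ref{prop:ent} therefore says that
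\[
(\sqrt H)''(0)\geq0~.
\]
So along Wasserstein geodesics, at such measures, it is $\sqrt{\Ent}$ which is convex. On conditioned Gaussians this functional equals $\sqrt{\log(1/\gamma(K))}$, and it takes the place of $-\Phi^{-1}(\gamma(K))$ in Corollary \ref{cor:OT}. The statement is infinitesimal, since the geodesic may leave the $CD(1,\infty)$ class.

\subsection{Symmetric Sets}

Livshyts \cite{Livshyts} conjectured a sharp improvement of Ehrhard's inequality for origin-symmetric convex sets. To derive it from (\ref{eq:NtD}), restricted to symmetric bodies and even data, one would need $F\geq F_E$. Since $F_+(1/2)<F_E(1/2)$, Theorem \ref{thm:gap} rules this out in high dimension. The theorem says nothing against the conjecture itself. It shows that a proof has to use the term which is discarded when the Cauchy--Schwarz inequality is applied to the Reilly formula, or else a different auxiliary equation.

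\subsection{The Optimal Function}

Theorem \ref{thm:trace} is optimal over all $u$, but its near-extremals do not satisfy $Lu\equiv\text{const}$. Under that constraint we only know that the best continuous dimension-free $F$ lies between $F_-$ and $F_+$. The function $W$ was found by solving the Bellman equation of the steering problem (\ref{eq:steer}), and we suspect that convex bodies can do no better than martingales. We have not been able to prove this.

\begin{question}
Does $\En_K(u)\geq W(\gamma(K))$ hold for all $n$, all $K\in\K^n$ and all $u$ with $Lu\equiv1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AR} G.~Aishwarya and L.~Rotem. New Brunn--Minkowski and functional inequalities via convexity of entropy. arXiv preprint, 2023.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{Borell} C.~Borell. The Ehrhard inequality. \emph{C. R. Math. Acad. Sci. Paris} 337:663--666, 2003.

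\bibitem{CGS} G.~Carlier, A.~Galichon and F.~Santambrogio. From Knothe's transport to Brenier's map and a continuation method for optimal transport. \emph{SIAM J. Math. Anal.} 41:2554--2576, 2010.

\bibitem{Ehrhard} A.~Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53:281--301, 1983.

\bibitem{EM} A.~Eskenazis and G.~Moschidis. The dimensional Brunn--Minkowski inequality in Gauss space. \emph{J. Funct. Anal.} 280:108914, 2021.

\bibitem{Follmer} H.~F\"ollmer. An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems}, Lect. Notes Control Inf. Sci. 69, Springer, 1985.

\bibitem{Ivanisvili} P.~Ivanisvili. Boundary value problem and the Ehrhard inequality. arXiv:1605.04840.

\bibitem{KP} B.~Klartag and E.~Putterman. Spectral monotonicity under Gaussian convolution. \emph{Ann. Fac. Sci. Toulouse Math.} 32, 2023.

\bibitem{KL} A.~V.~Kolesnikov and G.~V.~Livshyts. On the Gardner--Zvavitch conjecture: symmetry in inequalities of Brunn--Minkowski type. \emph{Adv. Math.} 384:107689, 2021.

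\bibitem{KM} A.~V.~Kolesnikov and E.~Milman. Sharp Poincar\'e-type inequality for the Gaussian measure on the boundary of convex sets. arXiv:1601.02925. (Our references are to the arXiv text.)

\bibitem{KMReilly} A.~V.~Kolesnikov and E.~Milman. Brascamp--Lieb-type inequalities on weighted Riemannian manifolds with boundary. \emph{J. Geom. Anal.} 27:1680--1702, 2017.

\bibitem{Lehec} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49:885--899, 2013.

\bibitem{Livshyts} G.~V.~Livshyts. On a conjectural symmetric version of Ehrhard's inequality. arXiv:2103.11433.

\bibitem{McCann} R.~J.~McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128:153--179, 1997.

\bibitem{NeemanPaouris} J.~Neeman and G.~Paouris. An interpolation proof of Ehrhard's inequality. arXiv:1605.07233.

\bibitem{Schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

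\bibitem{vanHandel} R.~van Handel. The Borell--Ehrhard game. \emph{Probab. Theory Related Fields} 170:555--585, 2018.

\bibitem{Yang} K.-W.~Yang. The Brunn--Minkowski inequality for the Gaussian measure. arXiv:2608.05390.

\end{thebibliography}

\end{document}
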